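\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}

\begin{document}

\title{Zeros of the Alexander polynomial and taut foliations of cyclic branched coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the $2m$-fold cyclic branched covering of a prime link carries a co-oriented taut foliation whenever the multivariable Alexander polynomial vanishes at a point $(r_1\zeta,\ldots,r_k\zeta)$ with $r_i>0$ and $\zeta^m=-1$. In particular, if the double branched covering of a link is an L-space, then the polynomial has no zero with all coordinates negative. We also prove, for links of several components whose polynomial satisfies an explicit genericity condition, that if all cyclic branched coverings are L-spaces then all roots of the one-variable polynomial are real and positive. Issa and Turner asked whether this holds for knots, where we obtain a partial answer.
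\end{abstract}

\section{Introduction and preliminaries}

Deciding which cyclic branched coverings of a link carry a taut foliation, and which are L-spaces, is one of the main tests of the L-space conjecture \cite{BGW}, and has been studied for many families (see \cite{BBG}, \cite{BH}, \cite{GL}, \cite{IT}). These coverings include many of the Dunwoody manifolds, which Grasselli and Mulazzani \cite{GM} showed to be branched over $(1,1)$-knots. The usual constructions of foliations start from geometric information on the link, such as a fibration or a satellite structure. There are signs, however, that the Alexander polynomial alone should play a role. A zero at a non-trivial root of unity gives a covering with positive first Betti number, to which Gabai's theorem \cite{Ga} applies. Roots on the unit circle obstruct L-space coverings of strongly quasipositive links \cite{BBG}. Under additional hypotheses, simple roots give left orders on the groups of certain Dehn fillings \cite{CD}, \cite{Gao}. Finally, Issa and Turner \cite{IT} observed that, for the known knots all of whose cyclic branched coverings are L-spaces, the roots are real and positive, and they asked whether this is a general fact.

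Our main result (Theorem \ref{main}) is that the $2m$-fold cyclic branched covering of a prime link carries a co-oriented taut foliation as soon as the multivariable Alexander polynomial has a zero of the form $(r_1\zeta,\ldots,r_k\zeta)$, with $r_i>0$ and $\zeta^m=-1$. Nothing is assumed on the multiplicity of the zero or on the geometry of the link. For $m=1$ this restricts the polynomial of every link whose double branched covering is an L-space. For links with several components the parameters $r_i$ can be varied, and we obtain the property observed by Issa and Turner for every link with generic polynomial. For knots we fall short of a complete answer, since the theorem only excludes roots having a negative real power. It also says nothing on coverings of odd order.

The proof starts from the affine representation of Burde \cite{Bu} and de Rham. In the corresponding infinite covering we construct an invariant nested family of minimizing surfaces, following the idea of minimal minimizers in periodic media \cite{CL}. We use exchange arguments of the kind found in \cite{JR}, and the parallelity bundles of \cite{La}. The surfaces project to a lamination of the link exterior, related to the affine laminations of \cite{Oe}. The covering involution then shows that the complement of this lamination is still taut when the branching set is put back.

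We denote by $\Sigma_n(L)$ the $n$-fold cyclic branched covering of an oriented link $L\subset{\bf S}^3$ defined by the total linking number, and by $X_n$ the corresponding covering of the exterior $X_1$. Prime links are understood to be non-split; for them $\Sigma_n(L)$ is irreducible, by the equivariant sphere theorem (see \cite{Pl}). We write $\Delta_L(t_1,\ldots,t_k)$ for the Alexander polynomial, where $k\ge1$ is the number of components. Roots of Laurent polynomials are always non-zero.

An {\it L-space\/} is a rational homology sphere $Y$ with $\mathrm{rank}\,\widehat{HF}(Y)=|H_1(Y)|$. Connected summands of L-spaces are L-spaces. Our foliations are topological; their leaves can be smoothed by \cite{Ca}. A foliation is {\it taut\/} if every leaf meets a closed transversal, which is automatic when there are no compact leaves. L-spaces, and in particular ${\bf S}^3$, carry no co-oriented taut foliation \cite{OS}, \cite{Bo}, \cite{KR}.

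The boundary of a sutured manifold $W$ will be the union of two surfaces $R_+,R_-$ and of a family $\gamma$ of annuli separating them. It is {\it taut\/} if it is irreducible and $R_\pm$ are incompressible and norm-minimizing in $H_2(W,\gamma)$. We use three results of \cite{Ga}.
\begin{itemize}
\item[(G1)] (Lemma 3.5.) A sutured manifold is taut if it becomes taut when cut along product annuli whose boundary curves are essential in $R_\pm$.
\item[(G2)] (Theorems 4.2 and 5.1.) A connected taut sutured manifold with non-empty boundary, such that $R_\pm$ have no closed components, carries a co-oriented foliation tangent to $R_\pm$ and inducing a suspension on each annulus of $\gamma$. The surfaces of the hierarchy used in the construction are connected and have non-empty boundary, so that no closed leaf is produced.
\item[(G3)] (Theorem 5.5.) A closed orientable irreducible 3-manifold with $b_1>0$ carries a co-oriented taut foliation.
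\end{itemize}

Recall that a normal surface in a triangulated 3-manifold is determined, up to normal isotopy, by the numbers of its intersections with the edges. Consider the segments between consecutive points of the surface on an edge, the rectangles between adjacent parallel arcs in a face, and the prisms between adjacent parallel discs in a tetrahedron. Their union, slightly thickened, is an $I$-bundle over a surface, called the {\it parallelity bundle}. The segments are the fibres over the {\it vertices\/} of the base, and the vertical boundary misses the edges. Apart from these prisms, a tetrahedron is cut into at most six pieces, which we call {\it non-parallel}. The same definitions apply to normal laminations.

\section{Minimizing regions}

In this section $L$ is a non-split link with $\Delta_L(r_1\zeta,\ldots,r_k\zeta)=0$, where $r_i>0$ and $\zeta^m=-1$. We set $X=X_{2m}$.

Let $\psi:\pi_1(X_1)\to{\bf C}^*$ send the $i$-th meridian to $r_i\zeta$. At $\psi$ the Fox matrix of $\pi_1(X_1)$ has a kernel of dimension at least two, so $H^1(X_1;{\bf C}_\psi)\ne0$. On $\pi_1(X_m)$ the character $\psi$ is real, and it is positive exactly on $\pi_1(X)$. Restriction to a finite covering is injective in cohomology, hence $H^1(X_m;{\bf R}_\psi)\neq0$. A non-trivial cocycle $b$ defines an action $gs=\psi(g)s+b(g)$ of $\pi_1(X_m)$ on $\bf R$ without global fixed points.

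Let $\Gamma^*$ be the image of $\pi_1(X_m)$ in $\mathrm{Aff}({\bf R})\times{\bf Z}$, the second coordinate being the total linking number. Let $\Gamma$ be the image of $\pi_1(X)$; it is the subgroup of index two preserving the orientation of $\bf R$. The group $\Gamma^*$ is solvable, hence amenable. The kernel of $\Gamma^*\to\bf Z$ acts on $\bf R$ faithfully and preserves the orientation, so $\Gamma^*$ is left-orderable. The action is not abelian, so this kernel is infinite and $\Gamma^*$ is not virtually cyclic.

Let $\hat X$ be the covering of $X_m$ with group $\Gamma^*$, so that $X=\hat X/\Gamma$. Each component of $\partial\hat X$ is non-compact. Its stabilizer is abelian and contains a meridian of $X_m$, which reverses the orientation of $\bf R$. Thus the stabilizer has a unique fixed point in $\bf R$, the {\it level\/} of the component.

Triangulate $X_m$ together with an outer collar, and lift the triangulation to the union $M$ of $\hat X$ with its collar. Let $C$ be the 1-skeleton of $\partial\hat X$, and call a subset of $M$ {\it free\/} if it misses $C$. All coverings of $X_1$ are irreducible \cite{MSY}, and $C$ has no compact component. Hence every free sphere bounds a free ball.

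Fix a large irrational number $N$. For a compact surface $S$ transverse to the triangulation, let $w(S)$ be the vector of its numbers of intersections with the edges, let the {\it weight\/} $|S|$ be their sum, and set
$$c(S)=|S|-N\chi(S),\qquad \bar c(S)=c(S)+2Nf(S),$$
where $f(S)$ is the number of free sphere components. A left order on $\Gamma^*$ gives an invariant total order on the edges. We compare two vectors at the largest edge where they differ; this order is invariant and compatible with addition.

Let $A$ be a finite set of vertices of $C$. An {\it $A$-region\/} is a compact 3-submanifold $U\subset\mathrm{int}\,M$ containing exactly these vertices of $C$, whose boundary is transverse to the triangulation and meets each edge of $C$ at most once. Its {\it cost\/} is the pair $(\bar c(\partial U),w(\partial U))$, ordered lexicographically. Two operations preserve the class of $A$-regions:
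\begin{itemize}
\item[-] deleting a free sphere component $F$ of $\partial U$, by exchanging $U$ with its complement in the ball bounded by $F$; this lowers $\bar c$ by $|F|$;
\item[-] surgery of $\partial U$ along a free disc $E$; this changes $\bar c$ by $2|E|$ if $f$ increases, and by $2|E|-2N$ otherwise.
\end{itemize}

\begin{lemma}\label{nest}
a) There is a normal $A$-region $U(A)$ of least cost among all $A$-regions. It is unique up to normal isotopy, and $U(gA)=gU(A)$ for $g\in\Gamma^*$.

b) If $A\subset B$ then, after a normal isotopy, $U(A)\subset\mathrm{int}\,U(B)$. If $A\cap B=\emptyset$ then, after a normal isotopy, $U(A)\cap U(B)=\emptyset$.
\end{lemma}

\begin{proof} a) The usual normalization uses surgeries along discs of weight zero, deletions of spheres, and isotopies removing two points from an edge, which cannot be an edge of $C$. It does not raise the cost. Neither does the removal of a component of $U$ missing $A$. Since $\bar c(S)\ge|S|-2N\,\#(S\cap C)$, a bound on $\bar c$ bounds the weight. As $\Gamma^*$ is not virtually cyclic, the size of a finite set of vertices is bounded in terms of the number of edges leaving it. So only finitely many normal regions have to be compared, and a minimizer exists. Two minimizers have the same vector $w$, which gives uniqueness and equivariance.

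b) Let $A\subset B$. Choose an $A$-region $U$ and a $B$-region $V$ of least cost, not necessarily normal, with $U\cap C\subset\mathrm{int}\,V$ and with transverse boundaries having no free sphere components. Choose them with as few double curves as possible. Then $U\cap V$ is an $A$-region and $U\cup V$ is a $B$-region. Their boundaries have the same total Euler characteristic and the same total vector $w$ as $\partial U$ and $\partial V$.

Suppose that these boundaries have free sphere components $F_j$. After deleting them, the total value of $\bar c$ exceeds the original one by $\sum(2N-|F_j|)$. This cannot be negative, so $|F_j|<2N$ for some $j$. The double curves cut $F_j$ into pieces, two of which are discs. Hence some double curve bounds a free disc of weight less than $N$ in $\partial U$ or in $\partial V$.

Among all free discs bounded by double curves in these surfaces, take an innermost one $E$ minimizing $(|E|,w(E))$; say $E\subset\partial V$. Surgery of $\partial U$ along $E$ must create a free sphere, since $|E|<N$. Deleting this sphere amounts either to removing a torus from $\partial U$, or to replacing a free disc of $\partial U$ bounded by $\partial E$ with a copy of $E$. The cost does not increase and the number of double curves drops, a contradiction.

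So there are no such spheres, and both $U\cap V$ and $U\cup V$ have least cost. Rounding corners makes their boundaries disjoint. They can be normalized simultaneously, since only surgeries of weight zero and deletions of spheres can occur. For disjoint $A$ and $B$, start with $U\cap V\cap C=\emptyset$ and use $U-V$ and $V-U$.
\end{proof}

Normal isotopies are ambient, so the regions of any finite chain $A_1\subset\cdots\subset A_p$ can be nested simultaneously. We co-orient the boundary of a region towards its interior.

\begin{lemma}\label{disc}
Let $S=\partial U(A)$, and let $E$ be a free embedded disc transverse to $S$, with $\partial E\subset S$ and $|E|<N$. Then $\partial E$ bounds a free disc in $S$ of weight at most $|E|$.
\end{lemma}

\begin{proof} If $\mathrm{int}\,E$ misses $S$, surgery along $E$ must create a free sphere. This sphere does not come from a torus, which could otherwise be removed. So $\partial E$ bounds a free disc in $S$, and deleting the sphere gives the inequality.

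In general, argue by induction on the number of curves of $S\cap\mathrm{int}\,E$. Each of them bounds in $S$ a free disc which is not heavier than the disc it bounds in $E$. Let $E'\subset S$ be an innermost one. If $\partial E\subset E'$ we are done. Otherwise, replace the corresponding disc of $E$ by a parallel copy of $E'$.
\end{proof}

\begin{lemma}\label{par}
Let $P$ be a component of the base of the parallelity bundle of $S=\partial U(A)$. Then $P$ has at most $N$ vertices and non-empty boundary. Moreover, each component of the horizontal boundary over $P$ lies in a free disc of $S$ bounded by one of its own boundary curves.
\end{lemma}

\begin{proof} For any subsurface $P'\subset P$, we can replace the horizontal boundary over $P'$ by the vertical one. If $P'$ is a disc containing all $v$ vertices, $\bar c$ changes by $2N-2v$; so $v\le N$.

Now let $P'$ be a neighbourhood of a simple closed curve, which we isotope through a vertex. The weight drops and $\chi$ is unchanged, so a free sphere is created. It contains two discs of $S$ bounded by curves lying over $\partial P'$. Since $S$ has no free sphere component, the curve must have two lifts to $S$, both bounding free discs. This holds for every simple closed curve in $P$. If the remaining statements failed, $S$ would therefore have a free sphere component.
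\end{proof}

The {\it trace\/} of a region $U$ on an edge $e$ consists of the number of points of $\partial U\cap e$ and of the set of endpoints of $e$ lying in $U$. A normal region is determined by its traces.

\begin{lemma}\label{trace}
There is a constant $\kappa$, depending on $N$, such that for every chain $A_1\subset\cdots\subset A_p$ and every edge $e$ the trace of $U(A_i)$ on $e$ changes for at most $\kappa$ values of $i$.
\end{lemma}

\begin{proof} Nest the regions, and consider the function on $e$ which counts the regions containing a point. It suffices to bound the number of its interior local extrema. Such an extremum is a segment between two consecutive points with opposite co-orientations, which belong to the same surface $\partial U(A_i)$. The component containing this segment, in the parallelity bundle of the union of all the surfaces, lies in the parallelity bundle of $\partial U(A_i)$. By Lemma \ref{par}, it has at most $N$ vertices and meets a non-parallel piece. The number of non-parallel pieces which can be reached from $e$ in this way is bounded in terms of $N$, and each of them meets a bounded number of components.
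\end{proof}

Let $Z$ be the set of vertices of a union of components of $\partial\hat X$. By Lemma \ref{trace}, every trace of $U(A)$ is eventually constant as the finite set $A$ exhausts $Z$. The frontier of the limit is normal and misses $C$, hence it misses $\partial\hat X$. We denote by $U(Z)$ the part of the limit lying in $\hat X$, and from now on $\partial U$ means the frontier in $\hat X$. We call {\it limit regions\/} the regions $U(Z)$ and their edge-by-edge limits. On any finite subcomplex of $\hat X$, a limit region agrees with some $U(A)$.

\begin{lemma}\label{folner}
Let $U$ be a limit region invariant under a subgroup $H\subset\Gamma$, and let $S=\partial U/H$. Suppose that a compact subsurface $R\subset S$ and a surface $R'$, meeting $S$ only along $\partial R'=\partial R$, together bound a compact region $V\subset\mathrm{int}\,\hat X/H$. If $(S-R)\cup R'$ has no sphere component, then $c(R')\ge c(R)$.
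\end{lemma}

\begin{proof} Consider first a change of $U$ supported in a compact part of $\mathrm{int}\,\hat X$. Suppose that it alters $c$ by $d$ and produces a surface with $f$ sphere components. We claim that $d+2Nf\ge0$. Indeed, make the same change on a region $U(A)$ agreeing with $U$ on a very large set. Any further free sphere so created leaves this set, so it has weight greater than $2N$, and its deletion more than repays its contribution to $\bar c$.

Now take a fundamental domain for the preimage of $V$, and add to $U$, modulo two, the (smoothed) union of its translates by a F{\o}lner set $\Phi\subset H$. Then $d=|\Phi|(c(R')-c(R))+O(|\partial\Phi|)$. Every sphere passes through a place where the change has been cut off, so $f=O(|\partial\Phi|)$. Since $H$ is amenable, the result follows.
\end{proof}

A non-empty closed normal surface without sphere components has $c>0$. Taking $R'=\emptyset$, we see in particular that no component of $\partial U$ lies in a ball of $\hat X$.

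For $s\in\bf R$, let $U_s=U(Z_s)$, where $Z_s$ is the set of vertices of level greater than $s$. These regions decrease with $s$, and $gU_s=U_{gs}$ for $g\in\Gamma$. Each trace changes finitely many times. Choose a countable dense invariant subset of $\bf R$ containing all the values at which some trace changes. Let $\Lambda$ be the ordered set obtained from $\bf R$ by replacing each point $s$ of this subset with two points $s^-<s^+$. Define $U_{s^\pm}$ as the one-sided limits, and set $S_\sigma=\partial U_\sigma$ for $\sigma\in\Lambda$.

\begin{proposition}\label{lam}
The surfaces $S_\sigma$ can be placed so that their disjoint union is the lift of a non-empty co-oriented normal lamination ${\cal L}\subset\mathrm{int}\,X$. The complementary regions of the lift are the components of the sets $\mathrm{int}\,U_{s^-}-U_{s^+}$.
\end{proposition}

\begin{proof} The limits $U_{\pm\infty}$ are $\Gamma$-invariant. The region $U_{+\infty}$ misses $\partial\hat X$, and $U_{-\infty}$ contains it. Lemma \ref{folner}, with $H=\Gamma$ and $R'=\emptyset$, gives $U_{+\infty}=\emptyset$ and $U_{-\infty}=\hat X$.

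By Lemma \ref{nest} and a diagonal argument, finitely many $U_\sigma$ can be nested with disjoint frontiers. This position is unique. Indeed, the union of the frontiers is determined by its edge weights. Two normally isotopic components of the union are joined by a stack of parallel components. Adjacent members of the stack with opposite co-orientations would belong to the same $S_\sigma$, contrary to Lemma \ref{par}. So the co-orientation of each component is determined by its normal isotopy class. The co-orientations and the traces then determine the regions.

Consequently, the set $T_e$ of all the points of all the $S_\sigma$ on an edge $e$ has a canonical total order. Divide $\Lambda$ into finitely many intervals $J$ on which the traces are constant in a neighbourhood of $e$, large with respect to $N$. For $\sigma,\sigma'\in J$, the union $S_\sigma\cup S_{\sigma'}$ consists there of pairs of parallel sheets. By Lemma \ref{par}, the sheets of a pair have the same co-orientation, so one belongs to each surface. Hence the $i$-th points on $e$ of the surfaces $S_\sigma$, $\sigma\in J$, form an interval of $T_e$, ordered as $J$ or in the opposite way. The two unbounded intervals $J$ contribute no points.

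Thus $T_e$ is a finite union of compact intervals of $\Lambda$, and it embeds in the interior of $e$ as a compact set, preserving the order. Choose these embeddings equivariantly and span flat normal discs, folding all quadrilaterals of a given type along the same diagonal. This gives an invariant lamination, which is non-empty because the levels are not all equal. For a point outside it, the set of $\sigma$ such that $U_\sigma$ contains the point is a non-empty proper initial segment of $\Lambda$, both open and closed. So it ends at some $s^-$.
\end{proof}

From now on, {\it bounded\/} means bounded independently of $N$, and a polyhedron is called bounded if it is the union of a bounded number of flat simplices.

Consider the parallelity bundle of $\cal L$ in $X$, and call {\it rims\/} the boundary curves of its horizontal boundary. Its vertical boundary runs along the non-parallel pieces, so the rims are bounded in number and in length. Their closed lifts, with their neighbourhoods in the leaves, therefore fall into finitely many types, up to $\Gamma$ and to isotopies preserving the triangulation. For each type which bounds a free disc leaving the leaf transversally, choose one such disc. Let $w_0$ bound the weights of these discs, and take $N>w_0$. By Lemma \ref{disc}, a rim which bounds a free disc in a sufficiently good approximation $\partial U(A)$ of its leaf bounds a disc of weight at most $w_0$ in the leaf itself.

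Call a component of the bundle {\it small\/} if a component of its horizontal boundary lies in a disc of a leaf bounded by a rim. Small components are bounded. A component lying between sheets with opposite co-orientations has both sides on the same $S_\sigma$, and so it is small by Lemma \ref{par}. Hence all the other components are products with coherently co-oriented sides. Remove these from the path-metric completion of $X-\cal L$, and call {\it guts\/} the components of what is left.

The union of the guts is compact and bounded, and it contains $\partial X$. A gut $W$ has a lift lying between two surfaces $S_{s^-}$ and $S_{s^+}$. Its boundary consists of a part $R_+$ coming from $S_{s^+}$, a part $R_-$ coming from $S_{s^-}$, a family $\gamma$ of vertical annuli of weight zero, and possibly some tori of $\partial X$. If $H$ is the stabilizer of $s$ in $\Gamma$, then $W$ lifts homeomorphically to $\hat X/H$.

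\begin{lemma}\label{rim}
A gut is either a ball with one vertical annulus, or all the curves of $\partial R_\pm$ are essential in their leaves.
\end{lemma}

\begin{proof} Suppose that one of these curves bounds a disc in its leaf. The components of the bundle meeting the interior of this disc are small, so the disc is a component of $R_+$, say. Together with the adjacent annulus, it forms a disc of weight at most $w_0$. By Lemma \ref{disc}, the other boundary curve of the annulus also bounds a disc in its leaf, which is then a component of $R_-$. We obtain a sphere in $\partial W$. Pushed into $W$, it bounds a ball in $X$. Since a ball contains no leaf, $W$ is a ball.
\end{proof}

We call {\it essential\/} the guts of the second kind.

\begin{lemma}\label{cheap}
Let $W$ be an essential gut, with $s$ and $H$ as above. Let $R'\subset\hat X/H$ be a surface without sphere components, with $|R'|<N$, meeting $S_{s^+}/H$ only along $\partial R'=\partial R_+$. If $R'\cup R_+$ bounds a compact region in $\mathrm{int}\,\hat X/H$, then $c(R')\ge c(R_+)$ and $\chi(R')\le\chi(R_+)$.
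\end{lemma}

\begin{proof} By Lemma \ref{disc}, $R'$ has no disc component. No curve of $\partial R_+$ bounds a disc in $S_{s^+}/H$ either. So replacing $R_+$ by $R'$ creates no sphere, and Lemma \ref{folner} gives the first inequality. It implies $N(\chi(R')-\chi(R_+))\le|R'|<N$.
\end{proof}

\section{Main results}

For a gut $W$, denote by $\overline W\subset\Sigma_{2m}(L)$ the sutured manifold obtained by filling the tori of $W\cap\partial X$ along their meridians. Lemma \ref{cheap} gives no information on surfaces crossing the branching set. The next proposition controls them, using the fact that the meridians of $X_m$ reverse the orientation of $\bf R$.

\begin{proposition}\label{reflect}
If $N$ is large enough, every gut $W$ has the following properties.

a) If $W$ is essential and $R\subset\overline W$ is a surface without sphere components, with $\partial R=\partial R_+$ and with $R\cup R_+$ null-homologous modulo two, then $\chi(R)\le\chi(R_+)$.

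b) $c(R_-)\ge c(R_+)$.
\end{proposition}

\begin{proof} The guts have finitely many combinatorial types, independently of $N$. So, if a) fails, it fails for a bounded surface $R$. For b), we take as $R$ a copy of $R_-\cup\gamma$ pushed into $W$. If $W$ is a ball, b) follows from Lemma \ref{folner}. If $W$ is essential and misses $\partial X$, both statements follow from Lemma \ref{cheap}.

Suppose now that $W$ contains tori of $\partial X$. Their lifts in the chosen lift of $W$ have level $s$. Let $g\in\Gamma^*$ be the meridian of one of them, so that $g$ fixes $s$ and reverses the orientation of $\bf R$. As $\delta\to0^+$, the region $gU_{s^+}$ is the limit of the regions defined by the vertices of level less than $s-\delta$, while $U_{s^-}$ is the limit of those defined by the vertices of level greater than $s-\delta$. By Lemma \ref{nest}, there is a position in which
$$U_{s^+}\subset U_{s^-}\subset\hat X-gU_{s^+}.$$
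It is unique, as in the proof of Proposition \ref{lam}. We can therefore realize it by placing first $S_{s^+}\cup gS_{s^+}$ invariantly under $g$ and $H$, and then $S_{s^-}$ invariantly under $H$.

The element $g$ induces a free involution $\tau$ of $\hat X/H$. The meridians of all the components of level $s$ lie in $gH$. Hence $\tau$ acts on each torus of $W\cap\partial X$ as the translation by half a meridian of $X$. After filling these tori, $\tau$ extends as a rotation by $\pi$ about their cores, whose union we call the {\it axis}. Moreover, $\overline W$ is disjoint from $\tau(S_{s^+}/H)$.

In this situation, the sequence of moves described in the Appendix transforms $R$ into a bounded surface $R'$ which satisfies the hypotheses of Lemma \ref{cheap} and has $\chi(R')\ge\chi(R)$. This proves a). In particular $\chi(R_-)\le\chi(R_+)$. If this inequality is strict, b) holds because $|R_+|<N$. If it is an equality, the Appendix shows that we can also obtain $c(R')\le c(R_-)$, and b) follows from Lemma \ref{cheap}.
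\end{proof}

\begin{theorem}\label{main}
Let $L\subset{\bf S}^3$ be an oriented link with $k\ge1$ components, and let $m\ge1$. Suppose that
$$\Delta_L(r_1\zeta,\ldots,r_k\zeta)=0,\qquad\mbox{with }r_1,\ldots,r_k>0\mbox{ and }\zeta^m=-1.$$
Then $\Sigma_{2m}(L)$ is not an L-space. If $L$ is prime, then $\Sigma_{2m}(L)$ carries a co-oriented taut foliation.
\end{theorem}

\begin{proof} Set $Y=\Sigma_{2m}(L)$. If $b_1(Y)>0$, the first statement is trivial and the second is (G3). So assume $b_1(Y)=0$. Then $L$ is non-split, and we have the lamination $\cal L$.

We first show that $\cal L$ has no compact leaf. The complement of the guts in $X$ carries a nowhere zero vector field transverse to $\cal L$. It enters along the surfaces $R_+$, leaves along the surfaces $R_-$, and is tangent to the vertical annuli. Each arc of an edge in this complement also runs from some $R_+$ to some $R_-$. Counting endpoints, and using the Poincar\'e--Hopf theorem, we get $\sum c(R_+)=\sum c(R_-)$. By Proposition \ref{reflect} b), $c(R_+)=c(R_-)$ for every gut. Since $N$ is irrational, also $\chi(R_+)=\chi(R_-)$.

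A compact leaf $F$ would separate $Y$, and hence $X$. The same count on its positive side gives $c(F)+\sum c(R_+)=\sum c(R_-)$, where the sums are over the guts on that side. So $c(F)=0$. This is impossible, as $F$ is normal and is not a sphere.

Let $W$ be an essential gut. The surfaces $R_\pm$ have no closed components, so compressing either of them in $\overline W$ would contradict Proposition \ref{reflect} a). In particular, no core of $\gamma$ bounds a disc in $\overline W$. Any surface homologous to $R_\pm$ in $H_2(\overline W,\gamma)$ can be modified, without raising its norm, so as to have boundary $\partial R_+$ and no spheres. It then has no discs, and its norm is at least $-\chi(R_\pm)$ by Proposition \ref{reflect} a). Thus $R_\pm$ are incompressible and norm-minimizing in $\overline W$.

Cut $Y$ along spheres giving prime decompositions of these manifolds $\overline W$, and cap off with balls. Let $Y'$ be a resulting component which meets $\cal L$; it is a connected summand of $Y$. The completion of $Y'-\cal L$ consists of taut sutured manifolds and of a product $P\times I$, in which we include the guts that are balls. The boundary curves of $P$ are essential in the leaves, and $P$ has no closed component. Adjoin the compact components of $P\times I$ to the sutured manifolds, which remain taut by (G1), and foliate them by (G2).

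Each remaining component of $P$ is non-compact and has compact boundary. Its boundary curves are therefore part of a free basis of its fundamental group, and the suspensions on the vertical annuli extend to a foliation transverse to the $I$-fibres. We obtain a co-oriented foliation of $Y'$ without compact leaves, hence a taut one. So neither $Y'$ nor $Y$ is an L-space. If $L$ is prime, then $Y$ is irreducible, and $Y'=Y$ because $Y'\ne{\bf S}^3$.
\end{proof}

The case $m=1$ gives the following restriction on double branched coverings.

\begin{corollary}\label{double}
If $\Sigma_2(L)$ is an L-space, then $\Delta_L(-x_1,\ldots,-x_k)\ne0$ for all $x_1,\ldots,x_k>0$. In particular, the coefficients of $\Delta_L(-x_1,\ldots,-x_k)$ at the vertices of its Newton polytope all have the same sign.
\end{corollary}

\begin{proof} The first statement is Theorem \ref{main} with $\zeta=-1$. The second follows because each vertex monomial dominates the others somewhere in the positive orthant.
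\end{proof}

\noindent{\bf Remark 1.} For alternating knots, the conclusion follows from the classical fact that the coefficients alternate in sign. They need not do so under the hypothesis of Corollary \ref{double}, as the torus knot of type $(3,4)$ shows.

\medskip

\noindent{\bf Example 1.} The polynomial $p(t)=t^2+t-3+t^{-1}+t^{-2}$ has $p(-1)=-3$, so it has a negative root. Hence, for every prime knot $K$ with $\Delta_K(t)=p(t)$, the manifolds $\Sigma_n(K)$ with $n\equiv2$ (mod 4) carry co-oriented taut foliations. If $\Delta_K(t)=p(t^2)$, the same holds for $n\equiv4$ (mod 8).

\medskip

When there are several variables, the argument of a zero can usually be moved. Call a Laurent polynomial {\it generic\/} if it has real coefficients, is irreducible over $\bf C$, and the differences of the total degrees of its monomials have greatest common divisor one.

\begin{theorem}\label{links}
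Let $L$ be an oriented link and let $P$ be a generic factor of $\Delta_L$. Suppose that $P(r_1t,\ldots,r_kt)$ has a non-real root for some $r_1,\ldots,r_k>0$. Then, for every sufficiently large even $n$, the manifold $\Sigma_n(L)$ is not an L-space, and it carries a co-oriented taut foliation if $L$ is prime.
\end{theorem}

\begin{proof} Let $r^0$ be the given vector and let $t_0$ be the root, of argument $\theta$. Consider the values of $t/|t|$ at the solutions of $P(r_1t,\ldots,r_kt)=0$, with $r$ positive and $(r,t)$ close to $(r^0,t_0)$. They form a semialgebraic subset of the unit circle. If it contains an arc, then for every large $m$ it contains a solution of $\zeta^m=-1$, and Theorem \ref{main} applies.

Otherwise the subset is finite, and all solutions close enough to $(r^0,t_0)$ have argument $\theta$. By continuity of roots, there is such a solution for every $r$ close to $r^0$. Hence $Q(x)=P(e^{i\theta}x)$ has a zero on every ray of ${\bf R}^k$ close to the ray through $r^0$. Its real zeros then form a set of dimension $k-1$, which is Zariski dense in the irreducible hypersurface $Q=0$. So $Q$ is proportional to its complex conjugate. As $P$ is real, this means that $e^{2id\theta}$ takes the same value for all the total degrees $d$ occurring in $P$. Thus $e^{2i\theta}=1$, a contradiction.
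\end{proof}

Together with Corollary \ref{double}, this gives the property of Issa and Turner for links, in a stronger form.

\begin{corollary}\label{real}
Let $L$ be an oriented link such that $\Delta_L$ is a product of generic polynomials. If all the cyclic branched coverings of $L$ of even order are L-spaces, then, for all $r_1,\ldots,r_k>0$, the roots of $\Delta_L(r_1t,\ldots,r_kt)$ are real and positive. In particular, so are the roots of the one-variable Alexander polynomial of $L$.
\end{corollary}

\noindent{\bf Remark 2.} Generic polynomials in one variable are linear, so Theorem \ref{links} has no content for knots. For a knot all of whose cyclic branched coverings are L-spaces, Theorem \ref{main} shows that no power of a root is real and negative. It does not exclude a root $\alpha$ for which $\alpha/|\alpha|$ has odd or infinite order.

\medskip

We now return to the Dunwoody manifolds $M(a,b,c,n,r,s)$ of \cite[Corollary 7]{GM}. They are the cyclic coverings of ${\bf S}^3$ branched over a $(1,1)$-knot $K$ independent of $n$. Such a knot is prime, having tunnel number at most one, and $\Delta_K$ can be read from the exponent sums of the generators in the word defining the cyclic presentation \cite{Cat}. Theorem \ref{main} gives:

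\begin{corollary}
If $\Delta_K$ has a root $\alpha$ with $\alpha^m$ real and negative, then the Dunwoody manifold $M(a,b,c,n,r,s)$ carries a co-oriented taut foliation for every $n\equiv2m$ (mod $4m$).
\end{corollary}

We expect the restrictions on the polynomial and on the parity of $n$ to be unnecessary.

\medskip

\noindent{\bf Conjecture.} If the one-variable Alexander polynomial of a prime link $L$ has a root which is not real and positive, then $\Sigma_n(L)$ carries a co-oriented taut foliation for all sufficiently large $n$.

\section{Appendix}

We describe here the moves used in Proposition \ref{reflect}. We work in $\hat X/H$ with the tori of $W\cap\partial X$ filled, and we write $S=S_{s^+}/H$. We are given a bounded surface $R$, whose interior we may assume to lie in the interior of $\overline W$, and a compact region $V$ with $\partial V=R_+\cup R$. Thus $V\cap S=R_+$ and $V\cap\tau S=\emptyset$. All the moves preserve these properties. They may create sphere components, and we denote by $\chi^*$ the Euler characteristic of the union of the other components.

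After a small perturbation, $R$ is transverse to the axis and to $\tau R$. The intersection $R\cap\tau R$ consists of a bounded number of closed double curves. Each point where $R$ meets the axis lies on a $\tau$-invariant double curve. Suppose that some double curve bounds a disc in $R$ or in $\tau R$. By symmetry, there is then a disc $E\subset\tau R$ bounded by a double curve $d$, whose interior misses $R$, and hence misses the axis.

{\it First move.} If $\tau d\ne d$, perform surgery on $R$ along $E$, so that $\tau R$ undergoes surgery along $\tau E$. The two discs are disjoint, because $\tau E\subset R$. The curves $d$ and $\tau d$ disappear, no double curve is created, and $\chi^*(R)$ does not decrease.

{\it Second move.} If $\tau d=d$, then $F=E\cup\tau E$ is an invariant sphere. In a cross-section of $d$, represent $R$ by the $x$-axis and $\tau R$ by the $y$-axis, with $\tau E$ and $E$ as their negative halves. Push $(R-\tau E)\cup E$ slightly into the quadrant $x>0$, $y<0$. Its image under $\tau$ is pushed into the opposite quadrant. So the two surfaces no longer meet near $d$, and both miss $F$. Replace $R$ by the union of the first surface with $F$. This changes $V$ by a thin layer along $E$ and preserves $\chi^*(R)$. The sphere $F$ is a component of both $R$ and $\tau R$, and it takes no part in later moves.

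Each move lowers the number of double curves. After a bounded number of moves, no double curve bounds a disc in $R$ or in $\tau R$, and $R$ is still bounded.

{\it Final step.} Let $V'$ be the region $V-\tau V$, with its corners rounded. A point of the axis lies in $V$ if and only if it lies in $\tau V$, so $V'$ misses the axis. We have $\partial V'=R_+\cup R'$. Apart from the invariant spheres, the union $R'\cup\tau R'$ is obtained from $R\cup\tau R$ by cutting and pasting along the double curves. Since these curves bound no discs, this operation neither creates nor destroys spheres. Hence $2\chi^*(R')=2\chi^*(R)$.

Push $V'$ out of the filling solid tori, and delete the sphere components of $R'$, which bound balls in $\hat X/H$. The resulting surface is bounded, so it has weight less than $N$ when $N$ is large. It satisfies the hypotheses of Lemma \ref{cheap}, and its Euler characteristic is at least that of the original $R$.

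Suppose finally that the original $R$ misses the filling solid tori and has $\chi(R)=\chi(R_+)$. In this case we delete each sphere as soon as it appears. This is possible because it bounds a ball in $\hat X/H$, which contains no component of $S\cup\tau S$. We also choose $E$, at each move, of least weight among the discs bounded by double curves. The process ends with $\chi(R')\le\chi(R_+)$, so no move raises $\chi^*$, and every move of the first kind creates a sphere. Thus every move either removes a torus, or replaces a disc by a disc which is not heavier. The final step does not raise the weight either. So $\chi(R')=\chi(R)$ and $|R'|\le|R|$, which gives $c(R')\le c(R)$.

\end{document}
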